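\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bfC}{\mathbf C}
\newcommand{\tv}{\tilde v}
\newcommand{\hth}{\hat\theta}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

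\title[Phase synchronization of intermittent maps]{Phase synchronization of mean field coupled intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinite systems of smooth circle maps at distance $a$ from a Pomeau-Manneville tangency, with a smooth mean field coupling of strength $\eps$. For attractive couplings we prove a phase transition at $\eps$ of order $a$. When $\eps/a$ is small, every absolutely continuous state relaxes to the same stationary state. When $\eps/a$ is a large constant, the chaotic bursts synchronize and the state oscillates forever. In particular, at the tangency an open set of couplings produces collective oscillations for all small $\eps>0$. The proof derives a Kuramoto-Sakaguchi type equation with Cauchy noise from the deterministic dynamics.
\end{abstract}

\maketitle

\section{Introduction}

A system of globally coupled maps consists of many units $x_1,\ldots,x_N$, each driven by a map $f$ and by the average influence of the population:
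\[
 x_k\mapsto f(x_k)+\frac{\eps}{N}\sum_{j=1}^N G(x_k,x_j).
\]
For $N=\infty$ the state is a probability density $h$. Each unit moves by the map $T_{\eps h}=f+\eps\int G(\cdot,y)h(y)\,dy$, and the next state $\cL_\eps h$ is the image of $h$ under $T_{\eps h}$. The nonlinear operator $\cL_\eps$ is known as the self-consistent transfer operator. The basic question is whether weakly coupled chaotic units relax to a stationary state or organize themselves into a collective motion.

The rigorous theory mostly concerns stationary states. Relaxation at weak coupling was proved for expanding maps in \cite{K00,BKST18,ST21,G22}, for Anosov diffeomorphisms by Bahsoun, Liverani and S\'elley \cite{BLS23}, and for intermittent maps by Bahsoun and Korepanov \cite{BK24}. Stronger coupling can create several stationary states \cite{BKZ09,BL25}, whose stability is studied in \cite{BL25,CGT25}. It can also overcome the expansion and collapse the population to a point \cite{BKST18,ST22}.

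Simulations and formal arguments, on the other hand, show collective motion of units which remain chaotic. Well known instances are Kaneko's violation of the law of large numbers \cite{Ka90,EP95}, the phase synchronization of chaotic oscillators found by Pikovsky, Rosenblum and Kurths \cite{PRK96}, and the synchronization of chaotic bursts found by Rulkov \cite{R01}. Tanzi's review \cite{T22} covers both the physical and the mathematical literature.

Here we prove that intermittent maps synchronize in this way, and we find the order of magnitude of the critical coupling. Our starting point is \cite{BK24}, where every $T_{\eps h}$ is assumed to fix $0$ and to expand away from it. We turn to the generic form of Pomeau-Manneville intermittency \cite{PM80}, a quadratic tangency of a smooth map with the diagonal (type~I), and we let the coupling unfold the tangency.

The results hold for an open class of such maps, described in Section~\ref{sec:main}. We first state them for one analytic example. Fix a small $\beta>0$. For $\alpha,\eps>0$ let
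\begin{equation}\label{eq:example}
 T_{\eps h}(x)=2x-\sin x+\beta(1-\cos x)
 +\eps\int_{-\pi}^{\pi}\bigl(\alpha+\sin(y-x)\bigr)h(y)\,dy \mod 2\pi .
\end{equation}
An orbit alternates between short chaotic bursts and laminar passages near $0$. A full passage takes about $\pi/\om$ steps, where $\om=\sqrt{\alpha\beta\eps/2}$. The coherence of the passages is measured by the order parameter
\[
 Z(h)=\int_{-\pi}^{\pi}\frac{2\om+i\beta x}{2\om-i\beta x}\,h(x)\,dx .
\]

\begin{thm}\label{thm:ex-sync}
There are $\alpha_0,C>0$ with $C\alpha_0\le1/2$ such that the following holds for each $\alpha\in(0,\alpha_0]$ and each positive $C^1$ probability density $h$. For all sufficiently small $\eps>0$, the sequence $Z_n=Z(\cL_\eps^nh)$ satisfies
\[
 |Z_n|\ge1-C\alpha
 \quad\text{and}\quad
 |\arg Z_n-\arg Z_0-2\om n|\le1+C'\eps n
 \quad\text{for all } n\ge0,
\]
with $C'$ independent of $\eps$ and $n$. The states $\cL_\eps^nh$ do not converge, even weakly, and neither does the mean field $\int e^{iy}\cL_\eps^nh(y)\,dy$.
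\end{thm}

\begin{thm}\label{thm:ex-mix}
There is $\alpha_1$ such that for each $\alpha\ge\alpha_1$ and all sufficiently small $\eps>0$, exactly one probability density $h_\eps$ is fixed by $\cL_\eps$, and $\cL_\eps^nh\to h_\eps$ in $L^1$ for every probability density $h$. The convergence is exponential when $h$ is positive and $C^2$.
\end{thm}

So the long time behaviour is decided by the shape of the coupling, and making the coupling weaker does not change it.

\begin{rmk}
The units in Theorem~\ref{thm:ex-sync} remain chaotic. Every orbit has a positive Lyapunov exponent, and it is the timing of the bursts that synchronizes. We know of no earlier proof of this kind of synchronization for deterministic maps at arbitrarily weak coupling.
\end{rmk}

\begin{rmk}
The mechanism is as follows. A passage near $0$ resembles one cycle of the quadratic integrate-and-fire neuron $\dot x=x^2+a$, whose phase was introduced by Ermentrout and Kopell \cite{EK86}. A burst ends within distance $s$ of $0$ with probability of order $s$, and this shifts the time of the next burst by about $1/s$. Thus the chaos acts on the phase as Cauchy noise, which competes with the coupling. The averaging of coupled integrate-and-fire neurons to a Kuramoto-Sakaguchi model is carried out in \cite{CPM22}, and oscillators with externally imposed Cauchy noise are studied in \cite{Ta20,TP20}. In our setting the noise is generated by the dynamics and depends on the state.
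\end{rmk}

Section~\ref{sec:main} contains the general setting and three theorems, which are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:example} we check the assumptions for \eqref{eq:example} and deduce Theorems~\ref{thm:ex-sync} and~\ref{thm:ex-mix}.

\section{Assumptions and results}\label{sec:main}

Let $\T=\R/L\Z$, identified with $(-L/2,L/2]$. Let $f\colon\T\to\T$ be a $C^\infty$ map of degree at least $2$ with $f'>0$, and let $G\in C^\infty(\T^2,\R)$. We assume:
\begin{enumerate}[label=(\alph*)]
\item\label{a:tan} $f(x)=x+x^2+f_3x^3+O(x^4)$ near $0$.
\item\label{a:exp} There are $c_v>0$ and $v\in C^\infty(\T)$, positive except at $0$, such that $v(x)=x^2+O(x^3)$ and
\[
 f'v-v\circ f\ge c_vv^2 .
\]
\item\label{a:G} $G(0,0)=0$.
\end{enumerate}
For $a>0$, $\eps\in\R$ and a probability density $h$, let
\[
 T_{\eps h}(x)=f(x)+a+\eps\int_\T G(x,y)h(y)\,dy,
\]
and let $\cL_\eps h$ be the density of the image of $h\,dx$ under $T_{\eps h}$. We write
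\[
 \om=\sqrt a,\qquad K=\eps/a,\qquad g=\partial_yG(0,0),
\]
and call the coupling \emph{attractive} if $g>0$. Let $\bfC$ consist of $f$, $v$ and an upper bound for $\|G\|_{C^7}$.

\begin{rmk}
Any quadratic tangency takes the form \ref{a:tan} after a linear change of $x$, and \ref{a:G} is achieved by moving a constant into $a$. Assumption \ref{a:exp} says that $f$ expands the singular metric $dx/v$. It persists under $C^5$-small perturbations of $f$ which preserve \ref{a:tan}.
\end{rmk}

The first result describes the regime below the transition.

\begin{thm}\label{thm:mix}
There are $K_-,a_0,c>0$, depending only on $\bfC$, such that if $a\le a_0$ and $|K|\le K_-$, then $\cL_\eps$ has a unique fixed probability density $h_\eps$, and
\[
 \|\cL_\eps^nh-h_\eps\|_{L^1}\to0
\]
for every probability density $h$. If $h$ is positive and $C^2$, then this norm is at most $C'e^{-can}$, with $C'$ independent of $n$.
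\end{thm}

Define the phase and the order parameter by
\[
 \theta(x)=2\arctan(x/\om),\qquad Z(h)=\int_\T e^{i\theta(x)}h(x)\,dx .
\]
Along an orbit, $\arg Z$ is chosen so that its increments lie in $(-\pi,\pi]$. The main result describes the regime above the transition.

\begin{thm}\label{thm:sync}
Suppose that $g>0$. There are $C,c>0$ and $K_+\ge2C$, depending only on $\bfC$ and a lower bound for $g$, such that for all $K_1,M$ there are $a_1,C_1>0$ with the following property. Let $a\le a_1$ and $K_+\le K\le K_1$. Let $h,\bar h$ be probability densities with $\bar h\in C^1$, $|\bar h'|\le M\bar h$ and $\|h-\bar h\|_{L^1}\le a$. Put $h_n=\cL_\eps^nh$, $T_n=T_{\eps h_n}$ and $Z_n=Z(h_n)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $|Z_n|\ge1-C/K$ and $|\arg Z_n-\arg Z_0-2\om n|\le1+C_1an$ for all $n$.
\item The states $h_n$ do not converge weakly, and the maps $T_n$ do not converge.
\item $(T_{n-1}\circ\cdots\circ T_0)'(x)\ge c\,a\,e^{c\om n}$ for all $x$ and $n$.
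\end{enumerate}
\end{thm}

\begin{rmk}
Consider the system $f+\eps\int\widetilde G(\cdot,y)h(y)\,dy$ exactly at the tangency, with a smooth kernel satisfying $\widetilde G(0,0)>0$ and with $\eps>0$. Then $a=\eps\widetilde G(0,0)$, and $K=1/\widetilde G(0,0)$ does not depend on $\eps$. So for every $f$ in our class, each of Theorems~\ref{thm:mix} and~\ref{thm:sync} applies to a nonempty $C^7$-open set of kernels and to all small $\eps$. A stationary density exists in both regimes, see Lemma~\ref{lem:adm}.
\end{rmk}

Theorem~\ref{thm:sync} rests on a scaling limit. Call a probability density $h$ \emph{$M$-regular} if it is positive, $C^1$ and $|((v+a)h)'|\le Mh$. Let $|\partial|$ be the operator on $\R/2\pi\Z$ with $|\partial|e^{ij\vt}=|j|e^{ij\vt}$, so that $-|\partial|$ generates the Cauchy process.

\begin{thm}\label{thm:limit}
Consider a sequence of parameters with $a\to0$ and $\eps/a\to K\in\R$. For each of them take a probability density $h$ within $L^1$-distance $a$ of an $M$-regular one, where $M$ is fixed. Then, along a subsequence, the distribution of $\theta-2\om n \bmod 2\pi$ under $\cL_\eps^nh$, $n=\lfloor t/a\rfloor$, converges weakly to a measure $\nu_t$, locally uniformly in $t\ge0$. For each smooth $W$, the function $t\mapsto\int W\,d\nu_t$ is Lipschitz and
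\begin{equation}\label{eq:KS}
 \frac{d}{dt}\int W\,d\nu_t=\int\bigl[(KU_t+b_t)W'-\kappa_t\,|\partial|W\bigr]\,d\nu_t
 \quad\text{for almost every } t,
\end{equation}
where
\[
 U_t(\vt)=\int\bigl[g\sin(\varphi-\vt)+P_t(\varphi)\bigl(1-\cos(\varphi-\vt)\bigr)\bigr]\,d\nu_t(\varphi).
\]
Here $b,\kappa,P$ are measurable functions of time and phase with $|b|,|P|\le C$ and $C^{-1}\le\kappa\le C$. The constant $C$ depends only on $\bfC$, and not on $K$ or $M$.
\end{thm}

\begin{rmk}
We do not identify $b,\kappa,P$, which may depend on the subsequence and on the initial states. The bounds on them suffice for Theorem~\ref{thm:sync}. We also leave open the range $K_-<K<K_+$, the regime $K\to\infty$ as $a\to0$, and the fine structure of the oscillating orbits.
\end{rmk}

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:dist} and~\ref{sec:phase} contain the basic estimates. Theorems~\ref{thm:limit} and~\ref{thm:sync} are proved in Sections~\ref{sec:limit} and~\ref{sec:sync}, and Theorem~\ref{thm:mix} in Sections~\ref{sec:renewal} and~\ref{sec:conv}.

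We always assume that $\om$ is small, and we write
\[
 \lambda=|\log\om|,\quad w(x)=x^2+\om^2,\quad \tv=v+\om^2,\quad dm=\frac{dx}{\tv},\quad D=\tv\,\frac{d}{dx}.
\]
A measure $h\,dx$ is represented by its density $\rho=\tv h$ with respect to $m$, and $\pr{\varphi}{\rho}=\int\varphi\rho\,dm$. Let
\[
 \cD_M=\{\rho\in C^1(\T):\rho>0,\ |D\rho|\le M\rho\}.
\]
A probability density $h$ is $M$-regular exactly when $\rho\in\cD_M$. These cones take the place of those in \cite{BK24}.

The constants $c,C$, and those in $O(\cdot)$, $\lesssim$ and $\sim$, depend only on $\bfC$ and, in statements about a cone $\cD_M$, on $M$. For example, $\tv\sim w$. We write $O_1(\cdot)$ if the constant may also depend on a bound $K_1$ for $|K|$, on a time horizon and on a test function.

\subsection{Expansion and distortion bounds}\label{sec:dist}

Fix a small $r>0$, then a much smaller $\delta>0$, and let $I=(-r,r)$. A \emph{window} is a set of at most $\lceil1/\om\rceil$ consecutive integers. Consider maps $T_n=f+\om^2+\zeta_n$ and put $\eta_n=\zeta_n(0)$. The sequence $(T_n)$ is \emph{admissible} if
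\[
 \|\zeta_n\|_{C^3}\le\delta\om\ \text{ for all } n,
 \qquad
 \sum|\eta_n|\le\delta\om\ \text{ over each window}.
\]
In Lemmas~\ref{lem:stay}--\ref{lem:occ} we fix an admissible sequence, and $x_{n+1}=T_nx_n$ denotes an arbitrary orbit. By \ref{a:tan},
\begin{equation}\label{eq:step}
 T_nx-x-\eta_n=(1+O(r+\delta))\,w(x)\quad\text{for } |x|\le2r,
\end{equation}
with a constant independent of $r,\delta$. Thus $T_n$ is injective on $[-2r,2r]$, and $[-r/2,r/2]\subset T_nI\subset(-r,2r)$.

\begin{lem}\label{lem:stay}
A stay of an orbit in $I$ lasts at most $7/\om$ steps. Over each stay,
\[
 \sum w(x_n)\lesssim1,\qquad \sum w(x_n)^{1/2}\lesssim\lambda,\qquad \sum w(x_n)^{3/8}\lesssim\om^{-1/4}.
\]
\end{lem}

\begin{proof}
Suppose that $x_k,\ldots,x_{n-1}\in I$ with $n-k\le8/\om$. Put $y_j=x_j-\sum_{k\le i<j}\eta_i$, so that $|y_j-x_j|\le9\delta\om$. By \eqref{eq:step}, both $y_{j+1}-y_j$ and the values of $w$ on $[y_j,y_{j+1}]$ equal $(1+O(r+\delta))w(x_j)$. Hence $\int_{y_j}^{y_{j+1}}dx/w\ge1/2$. As $\int_\R dx/w=\pi/\om$, we get $n-k\le2\pi/\om$. For the same reason $\sum w(x_j)^p\lesssim\int_{-1}^1w^{p-1}\,dx$, which gives the three bounds.
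\end{proof}

The derivative of $T_n$ with respect to $m$ and the corresponding transfer operator are
\[
 J_n=\frac{T_n'\,\tv}{\tv\circ T_n},\qquad \cP_n\rho(y)=\sum_{T_nx=y}\frac{\rho(x)}{J_n(x)} .
\]
With $B_n=D(1/J_n)$, differentiation gives
\begin{equation}\label{eq:DP}
\begin{aligned}
 D\cP_n\rho&=\cP_n\bigl(J_n^{-1}D\rho+B_n\rho\bigr),\\
 D^2\cP_n\rho&=\cP_n\bigl(J_n^{-2}D^2\rho+3J_n^{-1}B_nD\rho+(J_n^{-1}DB_n+B_n^2)\rho\bigr).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:exp}
We have $|B_n|+|DB_n|\lesssim x^2+\om$, and for all $k\le n$,
\[
 J_{k,n}:=\prod_{j=k}^{n-1}J_j(x_j)\gtrsim\exp\Bigl(c\sum_{j=k}^{n-1}(x_j^2+\om)\Bigr).
\]
\end{lem}

\begin{proof}
Drop the index $n$ and write $1-1/J=E/(T'\tv)$, where $E=T'\tv-\tv\circ T$. Let $E_0=f'v-v\circ f$. Taylor expansion gives $E_0=O(x^4)$, and \ref{a:exp} gives $E_0\gtrsim x^4$. Further, $\|E-E_0\|_{C^2}\lesssim\om$ and
\[
 E-E_0=\om^2(f'-1-v'\circ f)+\zeta'\tv-\zeta\,v'\circ f+O\bigl((\om^2+\zeta)^2\bigr).
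\]
Here $f'-1-v'\circ f=O(x^2)$, $v'\circ f=O(x)$ and $|\zeta|\le|\eta|+\delta\om|x|$. Therefore
\[
 |E-E_0|\lesssim\om\sqrt w\qquad\text{and}\qquad|E-E_0|\lesssim(\delta\om+|\eta|/\om)\,w .
\]
The first bound gives
\[
 |B|\lesssim|E'|+\frac{|E|}{\sqrt w}\lesssim x^2+\om,\qquad
 |B'|\lesssim|E''|+\frac{|E'|}{\sqrt w}+\frac{|E|}{w}\lesssim1,
\]
so $|DB|\lesssim w$. The second bound and $x^4/w\ge x^2-\om^2$ give
\[
 \log J\ge1-1/J\ge cx^2-C(\delta\om+|\eta|/\om),
\]
with $c,C$ independent of $r,\delta$. Over $k\le j<n$ the negative terms sum to at most $C\delta(\om(n-k)+1)$. On the other hand, $\sum x_j^2\ge r^2(\om(n-k)/8-1)$ by Lemma~\ref{lem:stay}. The result follows when $\delta$ is small compared with $r^2$.
\end{proof}

\begin{lem}\label{lem:cone}
There are $A,c>0$, depending only on $\bfC$, with the following property. Let $\rho_0\in\cD_M$ and $\rho_{n+1}=\cP_n(u_n\rho_n)$, where the $u_n$ are positive $C^1$ functions with $|Du_n|\le x^2u_n$. Then
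\[
 \rho_n\in\cD_{A(1+Me^{-c\om n})}.
\]
If $u_n\equiv1$ and $\rho_0\in C^2$, then also $|D^2\rho_n|\le C\rho_n$ for all large $n$, with $C$ depending only on $\bfC$.
\end{lem}

\begin{proof}
By \eqref{eq:DP}, the value of $D\rho_n/\rho_n$ at a point is a weighted average, over the orbits ending at that point, of
\[
 \frac{(D\log\rho_0)(x_0)}{J_{0,n}}+\sum_{j<n}\frac{(B_j+J_j^{-1}D\log u_j)(x_j)}{J_{j+1,n}} .
\]
Put $t_j=x_j^2+\om$. By Lemma~\ref{lem:exp}, the first term is at most $CMe^{-c\om n}$ in absolute value, and the sum is at most $C\sum_{j<n}t_j\exp(-c\sum_{j<i<n}t_i)\le C$. Once $\rho_n\in\cD_{2A}$, the second line of \eqref{eq:DP} reads $D^2\rho_{n+1}=\cP_n(J_n^{-2}D^2\rho_n+O(x^2+\om)\rho_n)$, and the same argument applies.
\end{proof}

Let $\Theta=\theta$ on $I$ and $\Theta=\pi$ on $I^c$. Let $Y_n=\{x\in I^c:T_nx\in(-r,0)\}$.

\begin{lem}\label{lem:occ}
Let $\rho_0\in\cD_M$ have mass $1$, and let $\rho_{n+1}=\cP_n\rho_n$. Put $\phi_n=\pr{1_{I^c}}{\rho_n}$, and let $R_n=\cP_n(1_{I^c}\rho_n)/\tv$ be the Lebesgue density of the mass coming from $I^c$. Then:
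\begin{enumerate}[label=(\alph*)]
\item $R_n(x)\sim\phi_n$ and $|R_n(x)-R_n(0)|\lesssim\phi_n|x|$ for all $x$. In particular, $\pr{1_{Y_n}}{\rho_n}\sim\phi_n$.
\item Over each window,
\[
 \sum\pr{w}{\rho_n}\lesssim1,\qquad\sum\pr{w^{1/2}}{\rho_n}\lesssim\lambda,\qquad\sum\pr{w^{3/8}}{\rho_n}\lesssim\om^{-1/4}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cone}, on $I^c$ we have $\rho_n\sim\phi_n$ and $|\rho_n'|\lesssim\phi_n$. Every point has a preimage in $I^c$, and $R_n$ is $C^1$ on $[-r/2,r/2]$. This proves (a).

By \eqref{eq:step}, $\Theta\circ T_n-\Theta\le C(\om+|\eta_n|/\om)-\pi1_{Y_n}$ on $\T$. Integrating and summing over a window, we find $\sum\phi_n\lesssim1$. The number of stays in $I$ which meet the window exceeds the number of visits to $I^c$ by at most one. So its expectation is bounded, and (b) follows from Lemma~\ref{lem:stay}.
\end{proof}

We use the following classical fact, see \cite[Chapter~2]{B00}. A $C^3$ circle map with a uniformly expanding iterate has a unique invariant probability density. This density is positive and $C^1$, and the transfer operator has a spectral gap on $C^1$. By Lemma~\ref{lem:exp}, this applies to $T$ whenever the constant sequence $T,T,\ldots$ is admissible.

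\begin{lem}\label{lem:adm}
Fix $K_1,M$. Let $|K|\le K_1$ and let $\om$ be sufficiently small.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\|h-\bar h\|_{L^1}\le a$, where $\bar h$ is $M$-regular. Then the maps $T_n=T_{\eps h_n}$, $h_n=\cL_\eps^nh$, form an admissible sequence. Moreover, $\|\zeta_n\|_{C^3}=O_1(\om^2)$, and $\sum|\eta_n|=O_1(\om^2\lambda)$ over each window.
\item The operator $\cL_\eps$ has an $A$-regular fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $\zeta_n$ is clear. Let $\rho_0=\tv\bar h$ and $\rho_{n+1}=\cP_n\rho_n$. Transfer operators contract $L^1$, so $\|h_n-\rho_n/\tv\|_{L^1}\le a$. By \ref{a:G}, it follows that $\eta_n=O_1(\om^2\pr{\sqrt w}{\rho_n})$.

Suppose that $T_0,\ldots,T_{n-1}$, continued by the map $f+a$, is admissible. Then Lemma~\ref{lem:occ} gives $\sum|\eta_j|=O_1(\om^2\lambda)\le\delta\om$ over each window in $[0,n]$. So we can append $T_n$, and (a) follows by induction.

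Let $\mathcal M$ be the compact convex set of probability measures with $\int|x|\,d\mu\le\sqrt\om$. For $\mu\in\mathcal M$, the map $f+a+\eps\int G(\cdot,y)\,d\mu(y)$ forms an admissible constant sequence. Its invariant density is $A$-regular by Lemma~\ref{lem:cone}, and belongs to $\mathcal M$ by Lemma~\ref{lem:occ}(b). It depends continuously on $\mu$ by uniqueness and the Arzel\`a-Ascoli theorem. Now (b) follows from the Schauder-Tychonoff theorem.
\end{proof}

\subsection{The phase}\label{sec:phase}

Note that $1+\cos\theta=2\om^2/w$ and $\sin\theta=2\om x/w$, and that $\theta=\pi+O(\om/\sqrt w)$ modulo $2\pi$. Let
\[
 \hth=\theta-(f_3-1)\,\om\log w,\qquad \Lambda=\tfrac12\log(w/\om^2)=-\log\cos(\theta/2).
\]
Then $\hth-\theta=O(\om\lambda)$ and $0\le\Lambda\lesssim\lambda$. The corrected phase $\hth$ advances almost uniformly in $I$. The function $\Lambda$ expresses $x$ as an approximate coboundary.

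\begin{lem}\label{lem:phase}
Let $T=f+\om^2+\zeta$ with $\|\zeta\|_{C^2}=O_1(\om^2)$, and let $\eta=\zeta(0)$. On $I$,
\begin{align}
 \hth\circ T-\hth&=2\om+\frac\eta\om(1+\cos\theta)+\zeta'(0)\sin\theta+O(\om x^2+\om^2)+O_1(|\eta|+\om^3),\label{eq:dtheta}\\
 \Lambda\circ T-\Lambda&=x+O(x^2)+O_1(\om^2+|\eta|/\om).\label{eq:dLambda}
\end{align}
\end{lem}

\begin{proof}
Let $d=f(x)+\om^2-x=w+f_3x^3+O(x^4)$. Then $d=w(1+f_3x+O(x^2+\om))$. Also
\[
 \hth'=\frac{2\om}{w}\bigl(1-(f_3-1)x\bigr),\qquad
 \hth''=-\frac{4\om x}{w^2}+O\Bigl(\frac\om w\Bigr),\qquad
 \hth'''=O\Bigl(\frac{\om}{w^2}\Bigr).
\]
In Taylor's formula the terms of order $\om x$ cancel, so $\hth(x+d)-\hth(x)=2\om+O(\om x^2+\om^2)$. Between $x+d$ and $Tx=x+d+\zeta(x)$, the derivative $\hth'$ equals $2\om w^{-1}(1+O_1(\sqrt w))$ with $w=w(x)$. Since $\zeta(x)=\eta+\zeta'(0)x+O_1(\om^2x^2)$, we obtain \eqref{eq:dtheta}. Similarly, $\Lambda(Tx)-\Lambda(x)=x(d+\zeta)/w+O((d+\zeta)^2/w)$, which gives \eqref{eq:dLambda}.
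\end{proof}

The Cauchy noise comes from the next lemma.

\begin{lem}\label{lem:cauchy}
Let $R$ be a function on $\T$ with $|R|\le1$ and $|R(x)-R(0)|\le|x|$. There is $b=O(1)$ such that for all $2\pi$-periodic $W\in C^2$,
\[
 \int\bigl(W(\hth)-W(\pi)\bigr)R\,dx=-2\pi\om R(0)\,|\partial|W(\pi)+\om bW'(\pi)+O(\om^2\lambda^2\|W\|_{C^2}).
\]
Moreover, $\int(e^{ij\hth}-(-1)^j)R\,dx=O(|j|\om)$ for all $j\in\Z$.
\end{lem}

\begin{proof}
Take $\|W\|_{C^2}=1$. Replacing $\hth$ by $\theta$ changes the integral by
\[
 (f_3-1)\,\om W'(\pi)\int R\log w\,dx+O(\om^2\lambda^2),
\]
and $\int|\log w|\,dx\lesssim1$. Next write $W(\theta)-W(\pi)=\widetilde W(\theta)-W'(\pi)\sin\theta$, so that $|\widetilde W|\lesssim\cos^2(\theta/2)=\om^2/w$. Since $\sin\theta$ is odd in $x$,
\[
 \int R\sin\theta\,dx=\int(R-R(0))\frac{2\om x}{w}\,dx=O(\om).
\]
Up to $O(\om^2\lambda)$, the integral $\int\widetilde W(\theta)R\,dx$ equals
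\[
 R(0)\int_\R\widetilde W(\theta(x))\,dx
 =\om R(0)\int_{-\pi}^\pi\frac{\widetilde W(\theta)\,d\theta}{2\cos^2(\theta/2)}
 =-2\pi\om R(0)\,|\partial|W(\pi).
\]
The last step uses the formula $|\partial|W(\vt)=\frac1{4\pi}\,\mathrm{p.v.}\!\int\frac{W(\vt)-W(\theta)}{\sin^2((\theta-\vt)/2)}\,d\theta$.

In the second claim, replacing $\hth$ by $\theta$ costs $O(|j|\om)$. The real part of $e^{ij\theta}-(-1)^j$ is $O(\min\{1,j^2\om^2/x^2\})$. The imaginary part is odd in $x$ and $O(|j|\om/|x|)$. Each contributes $O(|j|\om)$.
\end{proof}

\subsection{The scaling limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $T_n$ and $\rho_n$ be as in Lemma~\ref{lem:adm}(a) and its proof. It suffices to study the distribution $\nu^n$ of $\hth-2\om n$ under $\rho_n$. By a diagonal argument we may restrict to $n\le S/\om^2$ with $S$ fixed.

After $O_1(1/\om)$ steps we have $\rho_n\in\cD_{2A}$. These initial steps contribute $o(1)$ to the sums below, so the final constants do not depend on $M$.

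Let $p_n=\pr{x^2}{\rho_n}\gtrsim\phi_n$ and $\vt_n=\pi-2\om n$. Call a sequence \emph{negligible} if its absolute values sum to $o(1)$ over $n\le S/\om^2$, and write $\approx$ for equality up to such a sequence. This range consists of $O_1(1/\om)$ windows. So by Lemmas~\ref{lem:occ} and~\ref{lem:adm}, the sequences $\lambda|\eta_n|$ and $\om^2\lambda^2\pr{\sqrt w}{\rho_n}$ are negligible.

\emph{Step 1: one iteration.} Fix a smooth $W$, put $W_n=W(\cdot-2\om n)$, and let
\[
 Q_n=\pr{(1+\cos\hth)W_n'(\hth)}{\rho_n},\qquad \widetilde Q_n=\pr{\sin\hth\;W_n'(\hth)}{\rho_n}.
\]
We claim that there are functions $\beta_n=O(1)$ and numbers $\beta_n'=O(1)$, independent of $W$, such that
\begin{equation}\label{eq:onestep}
\begin{aligned}
 \nu^{n+1}(W)-\nu^n(W)\approx{}&\frac{\eta_n}{\om}Q_n+\eps\,\partial_xG(0,0)\,\widetilde Q_n+\om^2\pr{\beta_nW_n'(\hth)}{\rho_n}\\
 &+\om p_n\beta_n'W'(\vt_n)-2\pi\om R_n(0)\,|\partial|W(\vt_n).
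\end{aligned}
\end{equation}
The left side is the integral of $W_{n+1}(\hth\circ T_n)-W_n(\hth)$ against $\rho_n$.

On $I$, expand to first order using \eqref{eq:dtheta}. Then replace $\theta$ by $\hth$, replace $\zeta_n'(0)$ by $\eps\,\partial_xG(0,0)$, and in the term $O(\om x^2)$ replace $W_n'(\hth)$ by $W_n'(\pi)=W'(\vt_n)$. All the errors, including the quadratic Taylor term, integrate to $O_1(\lambda|\eta_n|+\om^2\lambda\pr{\sqrt w}{\rho_n})$.

On $I^c$ we have $\hth=\pi+O(\om)$ modulo $2\pi$. So $I^c$ contributes negligibly to the first two terms on the right of \eqref{eq:onestep}, and there
\[
 W_{n+1}(\pi)-W_n(\hth)=O(\om)W'(\vt_n)+O_1(\om^2),
\]
where the coefficient $O(\om)$ does not depend on $W$. What remains is $\int(W_{n+1}(\hth)-W_{n+1}(\pi))R_n\,dx$, to which Lemmas~\ref{lem:occ}(a) and~\ref{lem:cauchy} apply. This proves \eqref{eq:onestep}.

\emph{Step 2: the mean field.} Let $\Lambda_n=\pr{\Lambda}{\rho_n}$. By Lemma~\ref{lem:occ}(a), the integral of $|\Lambda\circ T_n-\Lambda|\rho_n$ over $I^c$ is $O(\phi_n)$. Since $G(0,y)=gy+O(y^2)$, formula \eqref{eq:dLambda} gives
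\begin{equation}\label{eq:eta}
 \eta_n=\eps\bigl[g(\Lambda_{n+1}-\Lambda_n)+\beta_n''p_n+O_1(\om^2+|\eta_n|/\om)\bigr],\qquad\beta_n''=O(1).
\end{equation}
The last term contributes negligibly to $\eta_n/\om$.

We have $Q_n=\int(1+\cos(\vt+2\om n))W'(\vt)\,d\nu^n(\vt)$. Applying \eqref{eq:onestep} to $W'$ and $e^{\pm i\vt}W'$, we see that $\sum_n|Q_{n+1}-Q_n+2\om\widetilde Q_{n+1}|=O_1(\lambda)$. Summation by parts over any interval of times yields
\begin{equation}\label{eq:parts}
 \sum\om(\Lambda_{n+1}-\Lambda_n)Q_n=2\sum\om^2\Lambda_n\widetilde Q_n+O_1(\om\lambda^2).
\end{equation}
By Lemma~\ref{lem:occ}(b),
\begin{equation}\label{eq:ui}
 \sum\om\pr{e^{3\Lambda/4}}{\rho_n}\lesssim1\quad\text{over each window}.
\end{equation}
Together, \eqref{eq:onestep}--\eqref{eq:ui} give $|\nu^n(W)-\nu^k(W)|\le O_1(\om^2|n-k|)+o(1)$. Hence along a subsequence $\nu^{\lfloor t/a\rfloor}\to\nu_t$ uniformly on $[0,S]$, and $\nu_t(W)$ is Lipschitz in $t$.

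\emph{Step 3: averaging.} The angle $2\om n$ makes a full turn while $\nu^n$ changes by $o(1)$. So in sums with weight $\om^2$ we may average any continuous dependence on this angle. In particular, $\sum\om^2\widetilde Q_n\to0$.

The same applies to $\sum\om^2\Lambda_n\widetilde Q_n$ after truncating $\Lambda$ at a level $N$. By \eqref{eq:ui}, the truncation error tends to $0$ as $N\to\infty$, uniformly in $\om$. Since
\[
 -\frac1{2\pi}\int_0^{2\pi}\log\Bigl|\cos\frac{\varphi+s}2\Bigr|\,\sin(\vt+s)\,ds=\frac12\sin(\varphi-\vt),
\]
the right side of \eqref{eq:parts}, summed over $n\le t/a$, converges to
\[
 \int_0^t\!\!\iint\sin(\varphi-\vt)W'(\vt)\,d\nu_s(\varphi)\,d\nu_s(\vt)\,ds .
\]
This is the first term of $U$. The measures defined by the $\beta_n$-term of \eqref{eq:onestep} are dominated by $C\sum\om^2\delta_{\om^2n}\otimes\nu^n$. Along a further subsequence they converge to a measure with bounded density with respect to $d\nu_t\,dt$. This density is a part of $b$.

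\emph{Step 4: the bursts.} For a sequence $u_n$ let $\Pi[u_n]=\sum_n\om u_n\delta_{(\om^2n,\vt_n)}$. We claim that
\begin{equation}\label{eq:flux}
 \Pi\bigl[\pr{1_{Y_n}}{\rho_n}\bigr]\to\pi^{-1}\,d\nu_t\,dt\quad\text{weakly}.
\end{equation}
Let $e_n=\Theta\circ T_n-\Theta-2\om+2\pi1_{Y_n}$. On $I$ we have $e_n=O_1(\om\sqrt w+|\eta_n|/\om)$, and on $I^c$ we have $e_n=O(\om/\sqrt{w\circ T_n})$. Thus $\sum_n\pr{|e_n|}{\rho_n}=O_1(\lambda)$. For a smooth function $F(t,\vt)$, periodic in $\vt$, put $\Psi_n=(\Theta-\pi)F(\om^2n,\Theta-2\om n)$. Then
\[
 \Psi_{n+1}\circ T_n-\Psi_n=(2\om-2\pi1_{Y_n})F(\om^2n,\Theta-2\om n)+O_1(|e_n|+\om^2).
\]
Integrate against $\om\rho_n$ and sum over $n$. The left side telescopes to $O_1(\om)$. As $\Theta=\pi$ on $Y_n$, and $\Theta=\hth+o(1)$ modulo $2\pi$, we obtain \eqref{eq:flux}.

Next, by \eqref{eq:step},
\[
 \pr{x}{\rho_{n+1}}-\pr{x}{\rho_n}\ge p_n/2-C\phi_n-|\eta_n|.
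\]
Multiply by $\om F(\om^2n,\vt_n)$ with $F\ge0$ and sum. By parts, the left side becomes $O_1(\om+\om^2\sum\pr{|x|}{\rho_n})=o(1)$. With \eqref{eq:flux} and Lemma~\ref{lem:occ}(a), this shows that every limit of $\Pi[p_n]$ is at most $C\,d\nu_t\,dt$.

So along a subsequence $\Pi[\beta_n'p_n]$, $\Pi[\beta_n''p_n]$ and $\Pi[2\pi R_n(0)]$ converge to measures with bounded densities with respect to $d\nu_t\,dt$. The first density is the remaining part of $b$, and we call the other two $P$ and $\kappa$. By Lemma~\ref{lem:occ}(a) and \eqref{eq:flux}, $\kappa\sim1$. Finally,
\[
 Q_n=\int\bigl(1-\cos(\vt_n-\vt)\bigr)W'(\vt)\,d\nu_{\om^2n}(\vt)+o(1),
\]
so the $\beta_n''$-term of \eqref{eq:eta} produces the second term of $U$. Summing \eqref{eq:onestep} over $n\le t/a$ and passing to the limit gives the integrated form of \eqref{eq:KS}. The bounds on $b,\kappa,P$ involve no $O_1$ constants, so they do not depend on $K$.
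\end{proof}

\subsection{Synchronization}\label{sec:sync}

In this subsection $g>0$, and constants may depend on a lower bound for $g$. Let
\[
 V(\nu)=\min_\gamma\int\sin^2\frac{\vt-\gamma}2\,d\nu(\vt)=\frac12\Bigl(1-\Bigl|\int e^{i\vt}\,d\nu\Bigr|\Bigr).
\]

\begin{prop}\label{prop:trap}
There are $C_*,c_*,V_*,K_*>0$ such that every solution of \eqref{eq:KS} as in Theorem~\ref{thm:limit}, with $K\ge K_*$ and $V(\nu_0)\le V_*$, satisfies
\[
 V(\nu_t)\le C_*e^{-c_*t}V(\nu_0)+C_*/K\quad\text{for all } t\ge0 .
\]
\end{prop}

\begin{proof}
The vector field $U_t$ is a trigonometric polynomial of degree one, so its flow consists of M\"obius maps, as in \cite{MMS09}. We construct a test function adapted to this flow.

Let $\dot\gamma_t=KU_t(\gamma_t)$, where $\gamma_0$ realizes the minimum in $V(\nu_0)$. Put $V_t=\int\sin^2\frac{\vt-\gamma_t}2\,d\nu_t\ge V(\nu_t)$. We have
\[
 U_t(\gamma_t+s)-U_t(\gamma_t)=-\sigma_t\sin s+\mu_t(1-\cos s),
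\]
where $\mu_t=O(1)$ and $\sigma_t=-U_t'(\gamma_t)\ge g-C\sqrt{V_t}$. Choose $\bar V>0$ so that $V_t\le\bar V$ implies $\sigma_t\ge g/2$. In the coordinate $u=\cot\frac{\vt-\gamma_t}2$, the flow of $KU_t$ is
\[
 \dot u=K(\sigma_tu-\mu_t).
\]

Suppose that $V_t\le\bar V$ on $[0,\tau]$. Let $u_t^*$ solve the last equation with $u_\tau^*=0$. Let $y_t$ solve $\dot y=K\sigma_ty-\Delta$ with $y_\tau=1$, where the constant $\Delta>0$ is chosen below. Solving backwards, on $[0,\tau]$ we have $u_t^*=O(1)$ and, for $K\ge2\Delta/g$,
\begin{equation}\label{eq:width}
 0<y_t\le e^{-Kg(\tau-t)/2}+\frac{2\Delta}{Kg}\le2 .
\end{equation}
With $z=u-u_t^*$, let
\[
 W_t=\frac{y^2}{y^2+z^2}.
\]
This function is smooth in $\vt$, and it is Lipschitz in $t$ together with its $\vt$-derivatives. So it may be used in \eqref{eq:KS}, with the additional term $\partial_tW_t$.

Along the flow $\dot z=K\sigma_tz$, and $W_t$ depends only on $z/y$. Also $\partial_\vt u=-(1+u^2)/2$. Hence
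\[
 (\partial_t+KU_t\partial_\vt)W_t=-\frac{2\Delta yz^2}{(y^2+z^2)^2},\qquad
 \partial_\vt W_t=\frac{1+u^2}2\,\frac{2y^2z}{(y^2+z^2)^2}.
\]
The operator $|\partial|$ is the outward normal derivative of the harmonic extension to the disc. The coordinate $u$ extends to a conformal map onto a half-plane, where the extension of $W_t$ at height $s$ is $y(y+s)/((y+s)^2+z^2)$. Therefore
\[
 -|\partial|W_t=\frac{1+u^2}2\,\frac{y(z^2-y^2)}{(y^2+z^2)^2}.
\]
Altogether, $\frac d{dt}\int W_t\,d\nu_t$ is the integral against $\nu_t$ of
\[
 \frac{y}{(y^2+z^2)^2}\Bigl[\frac{1+u^2}2\bigl(\kappa(z^2-y^2)+2byz\bigr)-2\Delta z^2\Bigr].
\]
The bounds on $\kappa$ and $b$ give $\kappa(z^2-y^2)+2byz\le Cz^2-cy^2$. Also $1\le1+u^2\le C(1+z^2)$. So for a large $\Delta$, independent of $K$, the square bracket is at most $Cz^4-c(y^2+z^2)$. Since $y\le2$, we get
\[
 \frac d{dt}\int W_t\,d\nu_t\le Cy_t-c_*\int W_t\,d\nu_t .
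\]
Now $W_\tau=1/(1+u^2)=\sin^2\frac{\vt-\gamma_\tau}2$, and $W_0\le4/(4+z^2)\le C\sin^2\frac{\vt-\gamma_0}2$. Gronwall's inequality and \eqref{eq:width} give
\[
 V_\tau\le C_*e^{-c_*\tau}V_0+C_*/K .
\]
Choose $V_*\le\bar V/2$ and $K_*$ so that the right side is at most $\bar V/2$. Since $V_t$ is continuous, it never reaches $\bar V$, and the estimate holds for all $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
The density $\bar h$ is bounded and regular, with constants depending only on $M$ and $\bfC$. Part (c) follows from Lemmas~\ref{lem:adm} and~\ref{lem:exp}. By Lemma~\ref{lem:cone}, each $h_n$ is within distance $a$ of the $M'$-regular density $\rho_n/\tv$, with $M'$ independent of $n$. So any $h_n$ can serve as the initial state in Theorem~\ref{thm:limit}.

Let $V_n=(1-|Z_n|)/2$. Choose $S\ge1$ with $C_*e^{-c_*S}\le1/2$, and put $N=\lceil S/a\rceil$. If $a_1$ is small and $K_*\le K\le K_1$, then for all $n$ with $V_n\le V_*$ and all $0\le j\le N$,
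\begin{align}
 V_{n+j}&\le C_*e^{-c_*aj}V_n+2C_*/K,\label{eq:Vn}\\
 |e^{-2i\om j}Z_{n+j}-Z_n|&\le C(1+K_1)aj+1/100 .\label{eq:Zn}
\end{align}
Indeed, apply Theorem~\ref{thm:limit} to a sequence of counterexamples with $a\to0$. The limit would violate Proposition~\ref{prop:trap}, or \eqref{eq:KS} with $W=e^{i\vt}$.

Take $K_+\ge\max\{K_*,4C_*/V_*\}$. As $\bar h$ is bounded, $Z_0\to-1$ when $a\to0$, so we may assume that $V_0\le4C_*/K$. By \eqref{eq:Vn} and induction, $V_{kN}\le4C_*/K$ for all $k$. Using \eqref{eq:Vn} again, $|Z_n|\ge1-C/K$ for all $n$. Increase $K_+$ so that this is at least $1/2$. By \eqref{eq:Zn}, the quantity $\arg Z_n-2\om n$ then changes by at most $1$ in $c/((1+K_1)a)$ steps. This proves (a).

For small $a$ we have $C_1a<\om$. So $\arg Z_n$ tends to infinity in steps of size less than $1/10$, and $Z_n$ has two limit points at distance at least $1/2$. Since $e^{i\theta}$ is within $O(\om)$ of a continuous function on $\T$, the sequence $h_n$ does not converge weakly. Nor does $\rho_n$.

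Suppose that $T_n\to T$ pointwise. The maps are bounded in $C^4$, so they converge in $C^3$, and the constant sequence $T$ is admissible. Let $\cP$ be its transfer operator. The $\rho_n$ are bounded in $C^1$. Hence $\|\rho_{n+j}-\cP^j\rho_n\|_{L^1(m)}\to0$ as $n\to\infty$ for each $j$. By the spectral gap, $\cP^j\rho_n$ tends to the invariant density of $T$ as $j\to\infty$, uniformly in $n$. So $\rho_n$ converges, a contradiction. This proves (b).
\end{proof}

\subsection{Renewal estimates at the fixed point}\label{sec:renewal}

From now on $|K|\le1$. Let $h_\eps$ be a fixed point from Lemma~\ref{lem:adm}, and put $\rho_*=\tv h_\eps$. Let $T=T_{\eps h_\eps}$, with transfer operator $\cP$ with respect to $m$. By stationarity, Lemma~\ref{lem:occ} gives $\pr{x^2}{\rho_*}\lesssim\om$, and then \eqref{eq:eta} gives $\eta=O(\om^3)$. Consequently, on $I$,
\begin{equation}\label{eq:stat}
 Tx-x=w\,(1+O(\sqrt w)),\qquad \hth\circ T-\hth=2\om+O(\om x^2+\om^2).
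\end{equation}

To reach $\eps$ of order $a$ we need a sharp bound for the response of $T$ to time-dependent perturbations. We obtain it by combining Nummelin's splitting \cite{N78} with renewal theory, in the spirit of Sarig \cite{S02} and Gou\"ezel \cite{Go04}.

Let $\chi$ be the $m$-density of a fixed smooth probability measure which vanishes on $I$ and has positive density for $|x|\ge2r$. Then $\chi_1=\cP\chi$ has Lebesgue density $\sim1$, with bounded derivative. Fix $M$, large enough that $\chi_1\in\cD_M$.

Call $q\in C^2(\T)$ a \emph{source} if $|q|+|Dq|+|D^2q|\le\sigma$ for some $\sigma\in\cD_M$ of mass $1$. In that case $Dq=(Dq+2\sigma)-2\sigma$ is a difference of two elements of $\cD_{2M+1}$ of mass $2$. So linear estimates on this cone apply to $Dq$.

For a small $c_0>0$ define
\[
 \ell(\rho)=c_0\pr{1_{I^c}}{\rho},\qquad \cQ\rho=\cP\rho-\ell(\rho)\chi_1 .
\]
Then $\cQ\rho=\cP(u\rho)$ with $u=1-\ell(\rho)\chi/\rho$, and $u=1$ on $I$. Choose $c_0$ so that $1/2\le u\le1$ and $|Du|\le x^2u$ for all $\rho\in\cD_{A(2M+2)}$. By Lemma~\ref{lem:cone} and induction, $\cQ^n\cD_{2M+1}\subset\cD_{A(2M+2)}$ for all $n$.

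Let $\rho\in\cD_{2M+1}$. At step $n$ the mass decreases by $\ell(\cQ^n\rho)$. Every orbit visits $I^c$ within $N=\lceil8/\om\rceil$ steps, so $\sum_{j=n}^{n+N-1}\ell(\cQ^j\rho)\ge c_0\pr1{\cQ^{n+N}\rho}$. It follows that
\[
 \pr1{\cQ^n\rho}\lesssim e^{-3c_1\om n}\pr1\rho
\]
with some $c_1>0$. Since $\cQ^{n+j}\rho\le\cP^j\cQ^n\rho$, the bounds of Lemma~\ref{lem:occ}(b) hold for the iterates of $\cQ$, with an extra factor $e^{-3c_1\om n}$ for a window starting at $n$.

Write $z=e^{-i\om\tau}$. For $\Im\tau<2c_1$ define the analytic functions
\[
 \widehat\cQ\rho=\sum_{n\ge0}z^n\cQ^n\rho,\qquad
 b_\rho(\tau)=\ell(\widehat\cQ\rho),\qquad
 \Phi(\tau)=1-zb_{\chi_1}(\tau)=1-\sum_{n\ge1}F_nz^n,
\]
where $F_n=\ell(\cQ^{n-1}\chi_1)\ge0$. Here $b_\rho(0)=\pr1\rho$, so $\sum F_n=1$. The functions $b_{Dq},\Phi,\Phi',\Phi''$ are $O(1)$. The identity $\cP=\cQ+\ell(\cdot)\chi_1$ gives, for $\Im\tau<0$,
\begin{equation}\label{eq:renewal}
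 \sum_{n\ge0}z^n\cP^n\rho=\widehat\cQ\rho+\frac{zb_\rho}{\Phi}\,\widehat\cQ\chi_1 .
\end{equation}
The denominator is small at the resonances $\tau\in2\Z$. For $\rho=Dq$ the numerator is just as small there.

\begin{lem}\label{lem:res}
\begin{enumerate}[label=(\alph*)]
\item For $j\in\Z$ and every source $q$, we have $|\Phi(2j)|+|b_{Dq}(2j)|\lesssim|j|\om$.
\item There is $c_2>0$ such that
\[
 |\Phi(\tau)|\gtrsim|\tau-2j|+|j|\om
\]
whenever $j\in\Z$, $|\Re\tau-2j|\le1$, $|\Re\tau|\le\pi/\om$ and $0\le\Im\tau\le3c_2\om$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi=e^{ij\hth}$ and $z=e^{-2ij\om}$. We use \eqref{eq:stat} on $I$, and Lemma~\ref{lem:cauchy} both for the mass coming from $I^c$ and for $\chi_1$. For $\rho\in\cD_{A(2M+2)}$ this gives
\[
 z\pr\psi{\cQ\rho}-\pr\psi\rho=-(-1)^j\ell(\rho)+O\bigl(|j|\om\pr{x^2+\om}{\rho}\bigr).
\]
Apply this to the iterates of $\cQ$, multiply by $z^n$ and sum. For $\rho=\chi_1$ and for $\rho=Dq$ we get
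\[
 (-1)^jb_\rho(2j)=\pr\psi\rho+O(|j|\om).
\]
By Lemma~\ref{lem:cauchy}, $\pr\psi{\chi_1}=(-1)^j+O(|j|\om)$. Both $D\psi$ and the jump of $\psi$ at $L/2$ are $O(|j|\om)$, so integration by parts gives $\pr\psi{Dq}=O(|j|\om)$. This proves (a).

Let $x_0=r$, and let $x_1>x_2>\cdots>x_{N_1}$ be all its successive preimages in $I$. Then $x_{N_1}\le-r/2$. Summing \eqref{eq:stat} along these points, and using Lemma~\ref{lem:stay}, gives $N_1=\pi/\om+O(1)$. Points of $[x_n,x_{n-1})$ leave $I$ at time $n$, and no mass is removed before that. So $F_{n+1}\gtrsim x_{n-1}-x_n\gtrsim w(x_n)$. Since $w(x_n)^{-1/2}$ changes by $O(1)$ in one step,
\[
 F_n\gtrsim n^{-2}\ \text{ for } 2\le n\le N_1+1,\qquad F_{N_1+1}\gtrsim1 .
\]

First let $\tau$ be real, so that $\Re\Phi(\tau)=\sum F_n(1-\cos n\om\tau)$. If $1\le|\tau|\le1/\om$, the terms with $2\le n\le2/(\om|\tau|)$ give $\Re\Phi(\tau)\gtrsim\om|\tau|$. If $1/\om\le|\tau|\le\pi/\om$, the terms $n=2,3$ give the same. Hence $|\Phi(\tau)|\gtrsim|j|\om$.

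To bound $|\tau-2j|$, we may assume that $|\Phi(\tau)|\le\delta_1$ for a small constant $\delta_1$. Then $\om|\tau|\lesssim\delta_1$. The term $n=N_1+1$ shows that $1-\cos(\pi\tau+O(\delta_1))\lesssim\delta_1$, so $|\tau-2j|\lesssim\sqrt{\delta_1}$. Also $|\Phi'(0)|=\sum\om nF_n\gtrsim1$, while by the Cauchy-Schwarz inequality
\[
 |\Phi'(\tau)-\Phi'(0)|\le\sum\om nF_n|1-z^n|\lesssim\sqrt{\Re\Phi(\tau)}\le\sqrt{\delta_1}.
\]
As $\Phi''=O(1)$, for small $\delta_1$ we obtain
\[
 |\tau-2j|\lesssim|\Phi(\tau)-\Phi(2j)|\lesssim|\Phi(\tau)|+|j|\om\lesssim|\Phi(\tau)| .
\]
This proves (b) for real $\tau$. If $|\Re\tau|\ge\om$, the lower bound at $\Re\tau$ is $\gtrsim\om$, and it survives an imaginary shift by $3c_2\om$ when $c_2$ is small. If $|\Re\tau|<\om$, use $\Phi(0)=0$ and $|\Phi'(0)|\gtrsim1$.
\end{proof}

Let $\rho$ be a difference of two elements of $\cD_{2M+1}$ of equal mass at most $2$. Then $b_\rho(0)=0$. By Lemma~\ref{lem:res}(b), the function \eqref{eq:renewal} extends analytically to $|z|<e^{3c_2a}$. Hence
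\begin{equation}\label{eq:decay}
 \|\cP^n\rho\|_{L^1(m)}\le C_\om e^{-2c_2an},
\end{equation}
where $C_\om$ may depend on $\om$ but not on $\rho$.

For a sequence $s=(s_n)$ put $\|s\|_*^2=\sum_ne^{2c_2an}|s_n|^2$.

\begin{prop}\label{prop:resp}
Let $\varphi\in C^2(\T)$, let $q_n$ be sources, and let $s$ be a finitely supported sequence of numbers. Put
\[
 y_n=\sum_{k\le n}s_k\pr\varphi{\cP^{n-k}Dq_k},\qquad
 \bar y_n=\om\sum_{k\le n}(1-\om)^{n-k}y_k .
\]
Then $\|\bar y\|_*\lesssim\|\varphi\|_{C^2}\|s\|_*$.
\end{prop}

\begin{proof}
As $Dq_k$ has zero mass, we may take $\varphi(0)=0$ and $\|\varphi\|_{C^2}=1$. For a source $q$ and a bounded function $\psi$, let $\Sigma_\psi(\tau)=\sum_nz^n\pr\psi{\cP^nDq}$. By \eqref{eq:renewal},
\begin{equation}\label{eq:Sigma}
 \Phi\Sigma_\psi=\Phi\,\pr\psi{\widehat\cQ Dq}+zb_{Dq}\,\pr\psi{\widehat\cQ\chi_1},
\end{equation}
which extends analytically to $\Im\tau<2c_1$. Let $N_q=\Phi\Sigma_\varphi$. We claim that for $|\Im\tau|\le c_1$ and $|\Re\tau|\le4/\om$,
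\begin{equation}\label{eq:Nq}
 |N_q(\tau)|\lesssim(1+|\tau|)^{1/4}\bigl(|\Phi(\tau)|+|b_{Dq}(\tau)|\bigr).
\end{equation}

Fix such a $\tau$ and put $\Omega=\om(1+|\tau|)$. Let
\[
 \varphi_0=\tfrac12\log(1+x^2/\Omega^2),\qquad \varphi_1=\varphi-\varphi'(0)(\varphi_0\circ T-\varphi_0).
\]
By \eqref{eq:stat}, on $I$ we have $\varphi_0\circ T-\varphi_0=xw/(x^2+\Omega^2)+O(w)$. So there
\[
 |\varphi_1|\lesssim w+\min\{|x|,\Omega\}\le w+\Omega^{1/4}w^{3/8}.
\]
On $I^c$ we have $|\varphi_1|\lesssim1+|\log w\circ T|$. Also $\Omega\varphi_0\lesssim\Omega^{1/4}w^{3/8}$ on $\T$. By Lemma~\ref{lem:occ} for the iterates of $\cQ$, both pairings in \eqref{eq:Sigma} are $O((\Omega/\om)^{1/4})$ when $\psi=\varphi_1$ or $\psi=\Omega\varphi_0$. Moreover,
\[
 \Sigma_\varphi=\Sigma_{\varphi_1}+\varphi'(0)\bigl[(z^{-1}-1)\Sigma_{\varphi_0}-z^{-1}\pr{\varphi_0}{Dq}\bigr].
\]
Here $|z^{-1}-1|\lesssim\Omega$ and $\pr{\varphi_0}{Dq}=-\pr{D\varphi_0}{q}=O(1)$. Multiplying by $\Phi$ proves \eqref{eq:Nq}.

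Let $\Gamma_j$ be the boundary of the rectangle $|\Re\xi-2j|\le2$, $|\Im\xi|\le c_1$. By \eqref{eq:Nq} and Lemma~\ref{lem:res}(a), for $|2j|\le\pi/\om+1$,
\begin{equation}\label{eq:Nq2}
 \sup_{\Gamma_j}|N_q|\lesssim(1+|j|)^{1/4},\qquad|N_q(2j)|\lesssim|j|^{5/4}\om .
\end{equation}

We use $L^2$ norms in $\tau$ on the segment $\Im\tau=c_2\om$, $|\Re\tau|\le\pi/\om$, with length normalized to $1$. This segment corresponds to the circle $|z|=e^{c_2a}$. Put
\[
 X(\tau,\xi)=\sum_ks_kz^kN_{q_k}(\xi),\quad\text{so that}\quad\sum_ny_nz^n=\frac{X(\tau,\tau)}{\Phi(\tau)} .
\]
For each fixed $\xi$, Parseval's identity gives $\|X(\cdot,\xi)\|_{L^2}\le\|s\|_*\sup_k|N_{q_k}(\xi)|$. Consider the piece of the segment where $|\Re\tau-2j|\le1$. There Cauchy's formula in $\xi$ gives
\[
 |X(\tau,\tau)|\le|X(\tau,2j)|+C|\tau-2j|\oint_{\Gamma_j}|X(\tau,\xi)|\,|d\xi| .
\]
By Lemma~\ref{lem:res}(b) and \eqref{eq:Nq2}, the $L^2$ norm of $\sum y_nz^n$ on this piece is $O((1+|j|)^{1/4}\|s\|_*)$. Passing from $y$ to $\bar y$ multiplies the generating function by $\om/(1-(1-\om)z)$, which is $O(1/(1+|j|))$ on the piece. Thus
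\[
 \|\bar y\|_*^2\lesssim\sum_j(1+|j|)^{-3/2}\|s\|_*^2\lesssim\|s\|_*^2 .\qedhere
\]
\end{proof}

\subsection{Convergence to the fixed point}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $h$ be a probability density, let $h_n=\cL_\eps^nh$, and write $T_{\eps h_n}=T+\xi_n$. Proposition~\ref{prop:resp} controls only time averages of the mean field. We therefore change coordinates so that only such averages perturb $T$.

Let $\|\cdot\|$ be the norm of the Sobolev space $H^5(\T)\subset C^4(\T)$. Define
\[
 \psi_0=0,\qquad\psi_{n+1}=(1-\om)\psi_n+\xi_n,\qquad S_n=\mathrm{id}+\psi_n,\qquad d_n=\|\psi_n\|+\|\psi_{n+1}\| .
\]
Then $\|\xi_n\|\le d_n\lesssim|K|\om$. Write $S_{n+1}^{-1}\circ(T+\xi_n)\circ S_n=T+\tilde\xi_n$. By the mean value theorem, $\tilde\xi_n$ is the product of a function bounded in $C^3$ with
\[
 (T+\xi_n)\circ S_n-S_{n+1}\circ T=(T\circ S_n-T)+\xi_n\circ S_n-\psi_{n+1}\circ T .
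\]
This is $O(d_n)$ in $C^3$. Since $T(0)=O(\om^2)$ and $T'(0)=1+O(\om^2)$, its value at $0$ is
\[
 \psi_n(0)+\xi_n(0)-\psi_{n+1}(0)+O(\om^2d_n+d_n^2)=O(\om d_n).
\]
Thus
\begin{equation}\label{eq:xit}
 \|\tilde\xi_n\|_{C^3}\lesssim d_n,\qquad|\tilde\xi_n|+|D\tilde\xi_n|+|D^2\tilde\xi_n|\lesssim d_n\sqrt w .
\end{equation}
In particular, if $K_-$ is small, then the sequence $T+u\tilde\xi_n$ is admissible for every $u\in[0,1]$. Let $\cP_{n,u}$ be its transfer operators.

Let $\bar h$ be a positive $C^2$ probability density, and put $\gamma=\|h-\bar h\|_{L^1}$. Let $\rho_0=\tv\bar h$ and $\rho_{n+1}=\cP_{n,1}\rho_n$. The image of the measure $\rho_n\,dm$ under $S_n$ is within $\gamma$ of $h_n\,dx$ in total variation norm. So, with the error measured in $H^5$,
\begin{equation}\label{eq:feedback}
 \xi_n(x)=\eps\pr{G(x,\cdot)}{\rho_n-\rho_*}+O\bigl(|\eps|(\gamma+\|\psi_n\|)\bigr).
\end{equation}

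By Lemma~\ref{lem:cone} there is $n_0$ such that $|D\rho_n|+|D^2\rho_n|\le C\rho_n$ for $n\ge n_0$, with $C$ depending only on $\bfC$. Differentiating $\pr{\varphi\circ(T+u\tilde\xi_n)}{\rho_n}$ in $u$, we find
\[
 \rho_{n+1}-\cP\rho_n=D\tilde q_n,\qquad\tilde q_n=-\frac1{\tv}\int_0^1\cP_{n,u}(\tilde\xi_n\rho_n)\,du .
\]
Let $\sigma_n=\tv^{-1}\int_0^1\cP_{n,u}(\sqrt{\tv}\,\rho_n)\,du$. For $n\ge n_0$, formulas \eqref{eq:DP} and \eqref{eq:xit} give
\[
 |D\sigma_n|\lesssim\sigma_n,\qquad|\tilde q_n|+|D\tilde q_n|+|D^2\tilde q_n|\lesssim d_n\sigma_n .
\]
Using \eqref{eq:step} on $I$ and Lemma~\ref{lem:occ}(a) on $I^c$,
\[
 \pr1{\sigma_n}=\int_0^1\Bigl\langle\frac{\sqrt{\tv}}{\tv\circ(T+u\tilde\xi_n)},\rho_n\Bigr\rangle du\lesssim\frac1\om+\int\frac{dx}w\lesssim\frac1\om .
\]
All these constants depend only on $\bfC$. We now fix the constant $M$ of Section~\ref{sec:renewal} so that $\cD_M$ contains $\rho_*$, $\rho_{n_0}$ and all $\sigma_n$ with $n\ge n_0$. Then $\tilde q_n=s_nq_n$, where $q_n$ is a source and $|s_n|\lesssim d_n/\om$. For $n\ge n_0$,
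\begin{equation}\label{eq:duhamel}
 \rho_n-\rho_*=\cP^{n-n_0}(\rho_{n_0}-\rho_*)+\sum_{k=n_0}^{n-1}s_k\cP^{n-1-k}Dq_k .
\end{equation}

Insert \eqref{eq:duhamel} into \eqref{eq:feedback}, and the result into $\psi_n=\sum_{k<n}(1-\om)^{n-1-k}\xi_k$. We estimate
\[
 E_N=\Bigl(\sum_{n\le N}e^{2c_2an}\|\psi_n\|^2\Bigr)^{1/2},
\]
which involves only the $s_k$ with $k<N$. There are three contributions.
\begin{itemize}
\item For the sum in \eqref{eq:duhamel}, apply Proposition~\ref{prop:resp} to $\varphi=\partial_x^iG(x,\cdot)$, $0\le i\le5$, then square and integrate in $x$. The contribution is at most $C|\eps|\om^{-2}E_N$.
\item The error in \eqref{eq:feedback} contributes at most $C|\eps|\om^{-1}E_N+C_\om\gamma e^{c_2aN}$.
\item By \eqref{eq:decay}, the first term of \eqref{eq:duhamel} and the times $k<n_0$ contribute at most a constant $C'$ independent of $N$.
\end{itemize}
Therefore
\[
 E_N\le C|K|E_N+C_\om\gamma e^{c_2aN}+C',
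\]
where $C$ depends only on $\bfC$, and $C_\om$ does not depend on $h$ or $\bar h$. Take $K_-\le1/(2C)$. Then $\|\psi_N\|\le2C_\om\gamma+2C'e^{-c_2aN}$.

By \eqref{eq:decay} and \eqref{eq:duhamel}, a bound of the same form holds for $\|\rho_N-\rho_*\|_{L^1(m)}$. Also $S_N$ moves $h_\eps$ by at most $C_\om\|\psi_N\|$ in $L^1$. After enlarging the constants,
\[
 \|h_N-h_\eps\|_{L^1}\le C_\om\gamma+C'e^{-c_2aN}.
\]
Since $\gamma$ can be arbitrarily small, $h_N\to h_\eps$. In particular, the fixed point is unique. If $h$ is positive and $C^2$, take $\bar h=h$, so that $\gamma=0$.
\end{proof}

\section{Example: verification of assumptions}\label{sec:example}

On $\R/2\pi\Z$ let $f_\beta(x)=2x-\sin x+\beta(1-\cos x)$ and $v(x)=4\sin^2(x/2)$. The map $f_\beta$ has degree $2$, and $f_\beta'>0$ for $|\beta|<1$.

\begin{prop}\label{prop:example}
There is $c_v>0$ such that $f_\beta'v-v\circ f_\beta\ge c_vv^2$ for all small $\beta$.
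\end{prop}

\begin{proof}
Near $0$ we have $f_\beta(x)=x+\beta x^2/2+x^3/6+O(x^4)$, and so
\[
 f_\beta'v-v\circ f_\beta=\Bigl(\frac16-\frac{\beta^2}4\Bigr)x^4+O(x^5).
\]
Thus $(f_\beta'v-v\circ f_\beta)/v^2$ extends to a continuous function of $(x,\beta)$, positive at $(0,0)$. By compactness and symmetry, it suffices to prove positivity for $\beta=0$ and $0<x\le\pi$. With $s=\sin(x/2)$, this reads
\[
 s\sqrt{1+2s^2}>|\sin(f_0(x)/2)| .
\]
For $x>\pi/2$ the left side exceeds $1$. For $x\le\pi/2$ we have $0<f_0(x)/2<\pi/2$, and concavity of the sine gives
\[
 \sin\frac{f_0(x)}2\le s+\frac{x^3}{12}\cos\frac x2\le s+\frac23s^3<s\sqrt{1+2s^2}.
\]
The middle step uses $t^3\cos t\le\sin^3t$ for $0<t<\pi/2$. This holds because $\sin t\,\cos^{-1/3}t$ has derivative $\frac23\cos^{2/3}t+\frac13\cos^{-4/3}t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ex-sync} and~\ref{thm:ex-mix}]
Pass to the coordinate $X=\beta x/2$ and multiply $v$ by $\beta^2/4$. Then \eqref{eq:example} takes the form of Section~\ref{sec:main}, with
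\[
 L=\pi\beta,\quad a=\frac{\alpha\beta\eps}2,\quad G(X,Y)=\frac\beta2\sin\frac{2(Y-X)}\beta,\quad g=1,\quad K=\frac2{\alpha\beta}.
\]
Assumptions \ref{a:tan} and \ref{a:G} are clear, and \ref{a:exp} follows from Proposition~\ref{prop:example}. The data $\bfC$ do not depend on $\alpha$ or $\eps$, and the two definitions of $Z$ agree.

Theorem~\ref{thm:ex-mix} is Theorem~\ref{thm:mix} with $\alpha_1=2/(\beta K_-)$. Theorem~\ref{thm:ex-sync} is Theorem~\ref{thm:sync} with $\alpha_0=2/(\beta K_+)$, $K_1=K$ and $\bar h=h$. The mean field $\int e^{iy}h_n(y)\,dy$ determines $T_n$ continuously, so it cannot converge, by Theorem~\ref{thm:sync}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK24} W.~Bahsoun and A.~Korepanov, \emph{Statistical aspects of mean field coupled intermittent maps}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 945--957.

\bibitem{BL25} W.~Bahsoun and C.~Liverani, \emph{Mean field coupled dynamical systems: bifurcations and phase transitions}, Adv. Math. (2025), arXiv:2402.11076.

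\bibitem{BLS23} W.~Bahsoun, C.~Liverani and F.~M.~S\'elley, \emph{Globally coupled Anosov diffeomorphisms: statistical properties}, Comm. Math. Phys. \textbf{400} (2023), 1791--1822.

\bibitem{B00} V.~Baladi, \emph{Positive transfer operators and decay of correlations}, World Scientific, 2000.

\bibitem{BKST18} P.~B\'alint, G.~Keller, F.~M.~S\'elley and I.~P.~T\'oth, \emph{Synchronization versus stability of the invariant distribution for a class of globally coupled maps}, Nonlinearity \textbf{31} (2018), 3770--3793.

\bibitem{BKZ09} J.-B.~Bardet, G.~Keller and R.~Zweim\"uller, \emph{Stochastically stable globally coupled maps with bistable thermodynamic limit}, Comm. Math. Phys. \textbf{292} (2009), 237--270.

\bibitem{CGT25} R.~Castorrini, S.~Galatolo and M.~Tanzi, \emph{The differential of self-consistent transfer operators and the local convergence to equilibrium of mean field strongly coupled dynamical systems}, J. Nonlinear Sci. \textbf{35} (2025), 78.

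\bibitem{CPM22} P.~Clusella, B.~Pietras and E.~Montbri\'o, \emph{Kuramoto model for populations of quadratic integrate-and-fire neurons with chemical and electrical coupling}, Chaos \textbf{32} (2022), arXiv:2110.07665.

\bibitem{EK86} G.~B.~Ermentrout and N.~Kopell, \emph{Parabolic bursting in an excitable system coupled with a slow oscillation}, SIAM J. Appl. Math. \textbf{46} (1986), 233--253.

\bibitem{EP95} S.~V.~Ershov and A.~B.~Potapov, \emph{On mean field fluctuations in globally coupled maps}, Physica D (1995), 523--558.

\bibitem{G22} S.~Galatolo, \emph{Self-consistent transfer operators: invariant measures, convergence to equilibrium, linear response and control of the statistical properties}, Comm. Math. Phys. \textbf{395} (2022), 715--772.

\bibitem{Go04} S.~Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. \textbf{139} (2004), 29--65.

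\bibitem{Ka90} K.~Kaneko, \emph{Globally coupled chaos violates the law of large numbers but not the central-limit theorem}, Phys. Rev. Lett. \textbf{65} (1990), 1391--1394.

\bibitem{K00} G.~Keller, \emph{An ergodic theoretic approach to mean field coupled maps}, in: Fractal geometry and stochastics II, Birkh\"auser, 2000, 183--208.

\bibitem{MMS09} S.~A.~Marvel, R.~E.~Mirollo and S.~H.~Strogatz, \emph{Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action}, Chaos \textbf{19} (2009), 043104.

\bibitem{N78} E.~Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 309--318.

\bibitem{PRK96} A.~S.~Pikovsky, M.~G.~Rosenblum and J.~Kurths, \emph{Synchronization in a population of globally coupled chaotic oscillators}, Europhys. Lett. \textbf{34} (1996), 165--170.

\bibitem{PM80} Y.~Pomeau and P.~Manneville, \emph{Intermittent transition to turbulence in dissipative dynamical systems}, Comm. Math. Phys. \textbf{74} (1980), 189--197.

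\bibitem{R01} N.~F.~Rulkov, \emph{Regularization of synchronized chaotic bursts}, Phys. Rev. Lett. \textbf{86} (2001), 183--186.

\bibitem{S02} O.~Sarig, \emph{Subexponential decay of correlations}, Invent. Math. \textbf{150} (2002), 629--653.

\bibitem{ST21} F.~M.~S\'elley and M.~Tanzi, \emph{Linear response for a family of self-consistent transfer operators}, Comm. Math. Phys. \textbf{382} (2021), 1601--1624.

\bibitem{ST22} F.~M.~S\'elley and M.~Tanzi, \emph{Synchronization for networks of globally coupled maps in the thermodynamic limit}, arXiv:2110.05618.

\bibitem{Ta20} T.~Tanaka, \emph{Low-dimensional dynamics of phase oscillators driven by Cauchy noise}, arXiv:2009.04273.

\bibitem{T22} M.~Tanzi, \emph{Mean-field coupled systems and self-consistent transfer operators: a review}, arXiv:2211.11245.

\bibitem{TP20} R.~T\"onjes and A.~Pikovsky, \emph{Low-dimensional description for ensembles of identical phase oscillators subject to Cauchy noise}, arXiv:2009.04725.

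\end{thebibliography}

\end{document}
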